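\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Recognizing ellipsoids by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether an exact Voronoi summation formula, or equivalently Epstein's functional equation, characterizes ellipsoids. Let $K\subset\R^d$ be an origin-symmetric convex body whose boundary is $C^k$ and has positive curvature. We prove that if $k\geq d/2+3$ and the lattice point counts of $K$ satisfy such a formula, then $K$ is an ellipsoid. In the opposite direction, if $2\leq k\leq d/60$, then almost every ellipsoid $E$ is a $C^k$ limit of bodies $K$ that are not ellipsoids and satisfy
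\[
\#(\Z^d\cap TK)=\#(\Z^d\cap TE)\qquad\text{for every }T>0.
\]
Thus the number of derivatives needed to recognize an ellipsoid has order $d$. The first proof identifies the total weight of the dual atoms and applies the equality case of the Blaschke--Santal\'o inequality. The second combines random perturbations with exact corrections near rational directions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$, $d\geq2$, be the unit ball of a norm $N$. Its counting function and its Hlawka zeta function are
\[
A_K(T):=\#(\Z^d\cap TK),\qquad Z_K(s):=\sum_{n\in\Z^d\setminus\{0\}}N(n)^{-s}\quad(\operatorname{Re}s>d).
\]
Each of them encodes the multiset $\{N(n)\}_{n\in\Z^d}$. This is the length spectrum of the flat Finsler torus $(\R^d/\Z^d,N)$, with one length for each free homotopy class. We call two bodies \textbf{isospectral} if they have the same counting function. Ellipsoids are always centered at the origin.

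When $K$ is an ellipsoid, $Z_K$ is an Epstein zeta function and satisfies a functional equation \cite{Ep}. Equivalent forms of this equation are Jacobi's theta inversion formula and a Voronoi summation formula whose dual side is again a discrete sum. We ask whether any other body has these properties. In particular, must a body that is isospectral to an ellipsoid be an ellipsoid?

We prove that, for bodies of positive curvature, the answer depends on the smoothness of the boundary. With $d/2+3$ derivatives, only ellipsoids satisfy the functional equation. With $d/60$ derivatives, there are other bodies whose zeta function is equal to an Epstein zeta function. So the characterization holds for $C^\infty$ bodies in every dimension, but no fixed finite order of smoothness suffices in all dimensions.

Neither statement is a matter of comparing individual lattice points. Many points of the dual lattice may have the same dual norm, and their contributions may cancel, so the functional equation does not directly constrain $\partial K$ at any one point. We extract an integral identity instead. For the construction, the difficulty is that changing $N$ near one lattice direction also changes it at infinitely many other lattice points.

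The zeta function of a convex body was studied by Hlawka \cite{Hl2}. The closest earlier work that we know is that of Montoro \cite[Section 1]{Mo}. He asks, for planar star bodies, whether this function has a functional equation and when two bodies share it, and he treats circles, ellipses and the square. For the Euclidean norm in odd dimensions, Voronoi's formula leads to the summation formulas of Guinand \cite{Gu}, Meyer \cite{Me}, and Lev and Reti \cite{LR}. Dang, L\'eautaud and Rivi\`ere \cite{DLR} proved a related formula for the lengths of orthogeodesics between convex bodies on a torus, in which the dual side has an absolutely continuous remainder. Isospectral ellipsoids need not be equivalent under $GL_d(\Z)$, by Milnor's example \cite{Mi}. Uniqueness theorems are available when translates of the body are counted as well; see \cite{RN}. We are not aware of an earlier converse theorem for smooth bodies, or of an earlier non-ellipsoidal convex body isospectral to an ellipsoid.

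\section{Main results}

We write $e(t):=e^{2\pi it}$ and $\widehat u(\xi):=\int u(x)e(-\langle x,\xi\rangle)\,dx$. For an integer $k\geq2$, let $\K^k$ be the class of origin-symmetric convex bodies in $\R^d$ whose boundary is $C^k$ and has positive Gauss curvature. Equivalently, $N$ is $C^k$ away from the origin and $N^2$ has positive definite Hessian there. Convergence in $\K^k$ means convergence of the norms in $C^k(S^{d-1})$. For an even Schwartz function $f$ on $\R$, let $\widetilde f$ be the even function such that $\widetilde f(|\xi|)$ is the Fourier transform of $f(|x|)$ on $\R^d$.

\begin{definition}[Voronoi formula]
A \textbf{dual sequence} consists of real numbers $0=\ell_0<\ell_1<\cdots$ tending to infinity and complex numbers $b_j$ such that $\sum_{j\geq1}|b_j|\ell_j^{-A}<\infty$ for some $A$. The body $K$ \textbf{admits a Voronoi formula} if there is a dual sequence for which
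\begin{equation}\label{eq:voronoi}
\sum_{n\in\Z^d}f(N(n))=\sum_{j\geq0}b_j\widetilde f(\ell_j)
\end{equation}
holds for every even Schwartz function $f$.
\end{definition}

The dual sequence is not required to come from a lattice or to have positive weights. If $N(x)=|Gx|$ with $G\in GL_d(\R)$, Poisson summation gives
\[
\sum_{n\in\Z^d}f(N(n))=|\det G|^{-1}\sum_{m\in\Z^d}\widetilde f(|G^{-\mathsf T}m|).
\]
Hence ellipsoids, and all bodies isospectral to them, admit a Voronoi formula.

We first explain informally why a converse should hold. For a smooth body, each $m\in\Z^d\setminus\{0\}$ contributes to the dual side an atom, whose weight depends on the curvature, and a continuous part. The mean density of the whole dual side is fixed by the unit mass at $n=0$. The mean density of the atoms is a multiple of the centro-affine surface area of $K$, and only ellipsoids make it large enough to leave nothing for the continuous part.

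\begin{theorem}[Rigidity]\label{thm:rigid}
Let $d\geq2$ and $k\geq d/2+3$. If $K\in\K^k$ admits a Voronoi formula, then $K$ is an ellipsoid.
\end{theorem}

With fewer derivatives, the body can be modified at single lattice directions. For a generic body the error in the lattice point count is small, so the values $N(n)$ need to move very little to coincide with those of an ellipsoid of the same volume. In high dimension these movements are small enough to preserve convexity. Below, ``almost every'' refers to Lebesgue measure on positive definite quadratic forms.

\begin{theorem}[Bodies isospectral to ellipsoids]\label{thm:flex}
Let $k\geq2$ and $d\geq60k$. For almost every ellipsoid $E\subset\R^d$ there is a sequence of bodies in $\K^k$ converging to $E$, none of which is an ellipsoid and all of which are isospectral to $E$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $k(d)$ be the least integer $k\geq2$ such that every body in $\K^k$ that is isospectral to an ellipsoid is an ellipsoid. Then
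\[
d/60<k(d)\leq\lceil d/2\rceil+3 .
\]
\end{corollary}

The upper bound is Theorem \ref{thm:rigid}. The lower bound is trivial for $d<120$, and otherwise it is Theorem \ref{thm:flex} with $k=\lfloor d/60\rfloor$.

Next we apply the theorems to zeta functions. Put $\xi_K(s):=\pi^{-s/2}\Gamma(s/2)Z_K(s)$. We say that $Z_K$ \textbf{satisfies Epstein's functional equation} if, for some dual sequence, $\xi_K(s)+2/s-2b_0/(s-d)$ extends to an entire function bounded in vertical strips, and
\begin{equation}\label{eq:fe}
\xi_K(d-s)=\pi^{-s/2}\Gamma(s/2)\sum_{j\geq1}b_j\ell_j^{-s}
\end{equation}
when $\operatorname{Re}s$ is large.

\begin{corollary}\label{cor:zeta}
If $k\geq d/2+3$ and $K\in\K^k$, then $Z_K$ satisfies Epstein's functional equation if and only if $K$ is an ellipsoid. If $2\leq k\leq d/60$, then some $K\in\K^k$ that is not an ellipsoid satisfies it.
\end{corollary}

\begin{remark}
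We determine the order of $k(d)$, but not its asymptotic value, and the constant $60$ has not been optimized. Symmetry and positive curvature are used in the proof of Theorem \ref{thm:rigid}. We make no claim about other gamma factors in \eqref{eq:fe}.
\end{remark}

Section \ref{sec:zeta} deduces Corollary \ref{cor:zeta}. Section \ref{sec:prep} contains the geometric and Fourier-analytic lemmas, and Section \ref{sec:proofs} contains the proofs of the two theorems.

\section{The functional equation of the Hlawka zeta function}\label{sec:zeta}

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
By Theorems \ref{thm:rigid} and \ref{thm:flex}, it is enough to show that Epstein's functional equation is equivalent to \eqref{eq:voronoi}. This is classical; see \cite{Bo}. Both are equivalent to
\begin{equation}\label{eq:jacobi}
\Theta(t):=\sum_{n\in\Z^d}e^{-\pi tN(n)^2}=t^{-d/2}\sum_{j\geq0}b_je^{-\pi\ell_j^2/t},\qquad t>0.
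\end{equation}

Indeed, $\xi_K(s)=\int_0^\infty(\Theta(t)-1)t^{s/2-1}\,dt$ for $\operatorname{Re}s>d$. Splitting the integral at $t=1$ and inserting \eqref{eq:jacobi} gives the functional equation. Conversely, the functional equation and the Phragm\'en--Lindel\"of principle show that $\xi_K$ decays rapidly in vertical strips. We may then shift the line of Mellin inversion to the left, past the poles at $d$ and $0$, and we obtain \eqref{eq:jacobi}.

Formula \eqref{eq:jacobi} is the case $f(x)=e^{-\pi tx^2}$ of \eqref{eq:voronoi}. The difference of the two sides of \eqref{eq:voronoi} is a continuous functional on even Schwartz functions. If it vanishes on these Gaussians, then differentiation at $t=1$ shows that it vanishes on all even Hermite functions. Their span is dense, so the functional is zero.
\end{proof}

\section{Preparatory results}\label{sec:prep}

We write $U\ll V$ for $|U|\leq CV$, and $U\asymp V$ when $U\ll V\ll U$. An estimate containing the exponent $J$ holds for every fixed $J>0$, with a constant depending on $J$.

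\subsection{Curvature weights}
Let $K\in\K^2$, let $h(\xi):=\max_{x\in K}\langle x,\xi\rangle$ be the dual norm, and let $K^\circ:=\{h\leq1\}$. For $u\in S^{d-1}$, let $\kappa(u)$ be the Gauss curvature of $\partial K$ at the point with outer normal $u$. Define
\[
\beta(u):=h(u)^{(d+1)/2}\kappa(u)^{-1/2},
\]
and extend $\beta$ to $\R^d\setminus\{0\}$ as a positive continuous function, homogeneous of degree $0$. Let $\omega_d$ be the volume of the Euclidean unit ball. The Blaschke--Santal\'o inequality states that $\vol(K)\vol(K^\circ)\leq\omega_d^2$ for every origin-symmetric convex body, with equality only for ellipsoids; see \cite{MP}.

\begin{lemma}\label{lem:santalo}
We have $\int_{K^\circ}\beta\leq\omega_d$, with equality only if $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
This is the classical centro-affine isoperimetric inequality. Polar coordinates and the Gauss map give
\[
\int_{K^\circ}\beta^2=\frac1d\int_{S^{d-1}}\frac{h(u)}{\kappa(u)}\,du=\vol(K).
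\]
By Cauchy--Schwarz, $(\int_{K^\circ}\beta)^2\leq\vol(K)\vol(K^\circ)$.
\end{proof}

\subsection{Recovering the dual atoms}
Let $d\sigma:=\langle x,\mathbf n(x)\rangle\,dS$ on $\partial K$, where $\mathbf n$ is the outer unit normal and $dS$ is surface measure. Then
\[
\int_{\R^d}u(x)\,dx=\int_0^\infty\int_{\partial K}u(tx)\,d\sigma(x)\,t^{d-1}dt .
\]
The following asymptotic formula goes back to Hlawka \cite{Hl1}. We include a proof to keep track of the number of derivatives.

\begin{lemma}\label{lem:stationary}
Let $K\in\K^k$ with $k\geq d/2+3$. For fixed $\xi\neq0$, as $t\to\infty$,
\[
\widehat\sigma(t\xi)=\frac{2\beta(\xi)}{(th(\xi))^{(d-1)/2}}\cos\Big(2\pi th(\xi)-\frac{\pi(d-1)}4\Big)+o\big(t^{-(d-1)/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume $|\xi|=1$. The function $\langle x,\xi\rangle$ has exactly two critical points on $\partial K$, both nondegenerate, with values $\pm h(\xi)$. Use a partition of unity. Away from the critical points the phase is one coordinate of a $C^k$ chart, and integration by parts gives $O(t^{1-k})$.

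Near a critical point, the Morse lemma provides $C^{k-2}$ coordinates in which the contribution equals
\[
e(\mp th(\xi))\int_{\R^{d-1}}a(y)\,e(\pm t|y|^2/2)\,dy,\qquad a\in C_c^{k-3},\quad a(0)=h(\xi)\kappa(\xi)^{-1/2}.
\]
Since $k-3>(d-1)/2$, we have $\widehat a\in L^1$. The integral equals
\[
e^{\pm i\pi(d-1)/4}\,t^{-(d-1)/2}\int\widehat a(\zeta)\,e\big(\mp|\zeta|^2/(2t)\big)\,d\zeta ,
\]
and the last integral tends to $a(0)$.
\end{proof}

Fix $\ell>0$ and $v\in C_c^\infty((1,2))$ with $\int v=1$. Let $f_R$ be the even function given for $t\geq0$ by
\[
f_R(t):=R^{-1}t^{-(d-1)/2}v(t/R)\,e(-\ell t),
\]
and put $c_\ell:=e^{-i\pi(d-1)/4}\ell^{-(d-1)/2}$.

\begin{lemma}\label{lem:atoms}
As $R\to\infty$, the following statements hold.
\begin{itemize}
\item[i)] If $K\in\K^k$ with $k\geq d/2+3$, then
\[
\sum_{n\in\Z^d}f_R(N(n))\longrightarrow c_\ell\sum_{m\in\Z^d,\ h(m)=\ell}\beta(m).
\]
\item[ii)] For every dual sequence, $\sum_jb_j\widetilde{f_R}(\ell_j)\to c_\ell\sum_{j:\,\ell_j=\ell}b_j$.
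\end{itemize}
\end{lemma}

\begin{proof}
The Fourier transform of $f_R\circ N$ is $I_R(\xi)=\int_0^\infty f_R(t)\widehat\sigma(t\xi)t^{d-1}dt$. Integration by parts gives $I_R(0)\to0$. By Lemma \ref{lem:stationary} and the Riemann--Lebesgue lemma, for fixed $\xi\neq0$,
\begin{equation}\label{eq:limit}
I_R(\xi)\longrightarrow c_\ell\,\beta(\xi)\,\mathbf 1_{h(\xi)=\ell}.
\end{equation}
For the Euclidean ball, where $\beta=1$, this gives the limit of each term in ii). Only finitely many $\ell_j$ are less than $2\ell$. For the others, the phase $\ell|x|+\ell_jx_1$ has gradient of size at least $\ell_j/2$, so $\widetilde{f_R}(\ell_j)\ll R^d(R\ell_j)^{-J}$. This proves ii).

For i), we smooth $N$ before applying Poisson summation. Choose a real $\rho\in C_c^\infty(\R^d)$ with integral $1$ and vanishing moments of orders $1,\dots,k-1$. Put $r:=R^{1/k}$ and $N_R:=N*(r^{-d}\rho(\cdot/r))$. Since $N$ is Lipschitz,
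\[
N_R-N\ll r,\qquad \partial^\alpha N_R\ll_\alpha r^{1-|\alpha|}\quad(|\alpha|\geq1).
\]
For large $R$, the function $u_R:=f_R\circ N_R$ is therefore smooth and supported where $|x|\asymp R$. In that region, Taylor's formula gives $N_R-N\ll R^{1-k}r^k=R^{2-k}$. As $f_R'\ll R^{-(d+1)/2}$, replacing $f_R\circ N$ by $u_R$ changes the lattice sum, and each value of the Fourier transform, by
\[
O\big(R^{d-(d+1)/2+2-k}\big)=O(R^{-3/2}).
\]

Choose $C_0\geq1$, independent of $R$, with $C_0\geq2\ell\sup|\nabla N_R|$. For $|m|\geq C_0$, substitute $x=ry$ in the integral defining $\widehat{u_R}(m)$. The phase becomes $r$ times $\ell r^{-1}N_R(ry)+\langle y,m\rangle$. This function has gradient of size at least $|m|/2$ and bounded higher derivatives, and the amplitude has bounded derivatives. Hence $\widehat{u_R}(m)\ll R^d(r|m|)^{-J}$, and these terms contribute $o(1)$ to
\[
\sum_{n}u_R(n)=\sum_m\widehat{u_R}(m).
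\]
For the finitely many remaining terms, $\widehat{u_R}(m)=I_R(m)+o(1)$. Now i) follows from \eqref{eq:limit}.
\end{proof}

\subsection{Two lemmas on exponential sums}
The first lemma is a standard smoothing inequality.

\begin{lemma}\label{lem:smoothing}
Let $\mu,\nu$ be finite positive measures on $\R$, and suppose that $\nu$ has a density bounded by $D$. For $L\geq1$ and every interval $I$ of length at most $1$,
\[
\mu(I)-\nu(I)\ll\frac DL+\int_{-L}^L\frac{|\widehat\mu(\la)-\widehat\nu(\la)|}{1+|\la|}\,d\la .
\]
\end{lemma}

\begin{proof}
Selberg's majorant and minorant (see \cite{Va}) are continuous integrable functions $S_-\leq\mathbf 1_I\leq S_+$ with $\int|S_\pm-\mathbf 1_I|=1/L$ and $\supp\widehat{S_\pm}\subset[-L,L]$. In particular $\widehat{S_\pm}(\la)\ll1/(1+|\la|)$. Integrate $S_\pm$ against $\mu-\nu$ and use Fourier inversion.
\end{proof}

The second lemma removes a smooth weight that may depend on the random phases.

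\begin{lemma}\label{lem:weight}
Let $B\geq1$, let $\mathcal E\subset\R^d$ be a fixed finite set, and let $\vartheta(x)$, $x\in\mathcal E$, be real random variables. Let $w$ be a random smooth function supported in a fixed ball, with the deterministic bounds $\partial^\alpha w\ll B^{|\alpha|}$ for $|\alpha|\leq d$. Then
\[
\E\Big|\sum_{x\in\mathcal E}w(x)e(\vartheta(x))\Big|^2\ll B^d\sum_{x,x'\in\mathcal E}\big|\E\,e(\vartheta(x)-\vartheta(x'))\big| .
\]
\end{lemma}

\begin{proof}
By Plancherel, $\int|\widehat w(\xi)|^2(1+|\xi|/B)^{2d}d\xi\ll1$. Fourier inversion and Cauchy--Schwarz bound the square of the sum by a constant times
\[
\int(1+|\xi|/B)^{-2d}\Big|\sum_{x\in\mathcal E}e(\vartheta(x)+\langle x,\xi\rangle)\Big|^2d\xi .
\]
This expression does not involve $w$. Expand the square and take expectations.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
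Apply \eqref{eq:voronoi} to $f_R$ and let $R\to\infty$. Lemma \ref{lem:atoms} gives
\[
\sum_{j:\,\ell_j=\ell}b_j=\sum_{h(m)=\ell}\beta(m)\qquad\text{for every }\ell>0 .
\]
Formula \eqref{eq:voronoi} for $f(x)=e^{-\pi tx^2}$ therefore reads
\[
\sum_{n\in\Z^d}e^{-\pi tN(n)^2}=b_0t^{-d/2}+t^{-d/2}\sum_{m\neq0}\beta(m)e^{-\pi h(m)^2/t}.
\]
Let $t\to\infty$. The left-hand side tends to $1$. By homogeneity, the last term is a Riemann sum with mesh $t^{-1/2}$. Thus
\[
1=\int_{\R^d}\beta e^{-\pi h^2}=\int_{S^{d-1}}\beta h^{-d}\,du\int_0^\infty e^{-\pi r^2}r^{d-1}dr=\frac1{\omega_d}\int_{K^\circ}\beta .
\]
By Lemma \ref{lem:santalo}, $K$ is an ellipsoid.
\end{proof}

We turn to Theorem \ref{thm:flex}. We define a random body with a correction at each long primitive vector, then estimate its counting function, and finally show that all the corrections succeed. The use of averaging to obtain small lattice point errors goes back to Kendall \cite{Ke}. Here the corrections depend on the random variables, and we have to keep track of this dependence.

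\subsection{The construction}
Fix $k\geq2$ and $d\geq60k$, and set
\[
\ga:=6k+1,\qquad\theta:=d-\ga-\tfrac18 .
\]
Let $Q$ be a random quadratic form whose law has a smooth density with compact support in the cone of positive definite forms. Let $E:=\{Q\leq1\}$. The construction depends on a large parameter $H$. Implied constants may depend on $d$, $k$, the density and the fixed cutoffs, but not on $H$ or on the random variables.

We describe a body by the function $F=N^{-d}$, which is homogeneous of degree $-d$, and we put $F_0:=Q^{-d/2}$. This makes the volume linear in $F$:
\begin{equation}\label{eq:volume}
\vol\{F\geq\tau\}=\frac1{d\tau}\int_{S^{d-1}}F .
\end{equation}

Let $\cP$ contain one vector from each pair $\pm p$ of primitive vectors in $\Z^d$, and let $\cP_H:=\{p\in\cP:|p|\geq H\}$. For $p\in\cP_H$, let $\Pi_p$ be the orthogonal projection onto $p^\perp$, and define
\[
C_p:=\{x:|\Pi_px|<|p|^{-3}|x|\},\qquad
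y_p(x):=|p|^3\sgn\langle x,p\rangle\,\frac{\Pi_px}{|x|}\quad(x\in C_p).
\]
The \textbf{inner cone} of $p$ is the part of $C_p$ where $|y_p|\leq1/2$. The sine of the angle between non-parallel integer vectors $n,p$ is at least $1/(|n||p|)$. Hence
\begin{equation}\label{eq:separation}
n\in\Z^d\cap C_p,\quad n\notin\Z p\quad\Longrightarrow\quad|n|>|p|^2 .
\end{equation}
Similarly, if $p\neq q$, $|p|\leq|q|$ and $C_p\cap C_q\neq\varnothing$, then $1/(|p||q|)\leq2|p|^{-3}$. For $H>4$ this gives
\begin{equation}\label{eq:lacunary}
|q|>2|p| .
\end{equation}

Fix $\psi\in C_c^\infty([0,1))$ equal to $1$ on $[0,1/2]$. Fix also $\varphi\in C_c^\infty([0,1/2))$ equal to $1$ near $0$, with $\int_0^\infty\varphi(t)t^{d-2}dt=0$. Both functions are real. Let $X_p\in p^\perp$, $p\in\cP$, be random vectors, independent of each other and of $Q$, with the same smooth radial density supported in the unit ball. For $p\in\cP_H$ define, on $C_p$,
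\[
g_p(x):=|p|^{-\ga/2}\,\frac{\psi(|y_p(x)|)\,\langle X_p,y_p(x)\rangle}{|x|^{d}},\qquad
\varphi_p(x):=\frac{|\langle x,p\rangle|}{|x||p|}\cdot\frac{\varphi(|y_p(x)|)}{|x|^{d}},
\]
and extend both by zero. They are even, smooth away from the origin, and homogeneous of degree $-d$. Moreover $g_p(p)=0$ and $\varphi_p(p)=|p|^{-d}$. In the coordinate $y_p$, surface measure at $u\in S^{d-1}\cap C_p$ is a constant multiple of $dy_p/|\langle u,p\rangle|$. Therefore
\begin{equation}\label{eq:meanzero}
\int_{S^{d-1}}g_p=\int_{S^{d-1}}\varphi_p=0 .
\end{equation}
On every fixed annulus,
\begin{equation}\label{eq:derivatives}
\partial^\alpha g_p\ll_\alpha|p|^{3|\alpha|-\ga/2},\qquad\partial^\alpha\varphi_p\ll_\alpha|p|^{3|\alpha|}.
\end{equation}

For real coefficients with $|a_p|\leq|p|^{-\ga}$, set
\begin{equation}\label{eq:F}
F:=F_0+\sum_{p\in\cP_H}(g_p+a_p\varphi_p).
\end{equation}
By \eqref{eq:derivatives}, the term indexed by $p$ has $C^k(S^{d-1})$ norm $O(|p|^{-1/2})$. By \eqref{eq:lacunary}, terms with $|p|$ in the same dyadic interval have disjoint supports. So the series converges in $C^k$, and
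\begin{equation}\label{eq:close}
\|F-F_0\|_{C^k(S^{d-1})}\ll H^{-1/2}.
\end{equation}
The same bound holds after deleting any set of terms. For large $H$, all these functions are $\asymp|x|^{-d}$, and $F^{-2/d}$ has positive definite Hessian. Thus $N:=F^{-1/d}$ is the norm of a body $K_H\in\K^k$.

For $n\in\Z^d\setminus\{0\}$, let $F^*(n)$ be the value of \eqref{eq:F} at $n$ with the term indexed by the vector parallel to $n$ deleted, if there is such a term. Then $F^*(jp)=|j|^{-d}F^*(p)$, and
\begin{equation}\label{eq:own}
F(p)=F^*(p)+a_p|p|^{-d}\qquad(p\in\cP_H).
\end{equation}
By \eqref{eq:separation}, $F^*(n)$ involves only terms indexed by $q$ with $|q|^2<|n|$. In particular,
\begin{equation}\label{eq:small}
F^*(n)=F_0(n)\ \text{ if }|n|\leq H^2,\qquad F(n)=F_0(n)\ \text{ if }|n|<H .
\end{equation}

We now choose the coefficients. List $\cP_H$ in decreasing order of $F^*$, and again in decreasing order of $F_0$, breaking ties by one fixed enumeration. Let $p'$ occupy the position in the second list that $p$ occupies in the first. Put
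\[
a_p^\sharp:=|p|^d\big(F_0(p')-F^*(p)\big),\qquad
a_p:=\begin{cases}a_p^\sharp&\text{if }|a_p^\sharp|\leq|p|^{-\ga},\\0&\text{otherwise.}\end{cases}
\]
This is a recursion on $|p|$. Indeed, whatever the coefficients are, only vectors $q$ with $|q|\ll|p|$ can precede $p$. Their values $F^*(q)$ involve only indices of length $O(|p|^{1/2})$, which is less than $|p|$ for large $H$. Consequently,
\begin{equation}\label{eq:adapted}
a_p\text{ is a measurable function of }Q\text{ and of the }X_q\text{ with }|q|<|p| .
\end{equation}

\subsection{The counting estimate}
Let $A^*(T):=\#\{n\in\Z^d\setminus\{0\}:F^*(n)\geq T^{-d}\}$, and define $A_0(T)$ in the same way with $F_0$.

\begin{proposition}\label{prop:count}
The random variable
\[
M_H:=\sup_{T>0}\,T^{-\theta}\Big(|A^*(T)-\vol(E)T^d|+|A_0(T)-\vol(E)T^d|\Big)
\]
satisfies $\E M_H\ll1$, uniformly for large $H$.
\end{proposition}

\begin{proof}
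We treat $A^*$. The argument for $A_0$ is the special case in which $\cP_H$ is replaced by the empty set. For $R=1,2,4,\dots$, let
\[
\Delta_R:=\sup_I\Big|\#\{n:R^dF^*(n)\in I\}-R^d\vol\{F_0\in I\}\Big|,
\]
where $I$ runs over the subintervals of $[2^{-d},1]$. The range $T\leq1$ contributes $O(1)$ to $M_H$, because $A^*(T)=0$ for small $T$. By dyadic decomposition, the remaining range contributes $O(1+\sum_RR^{-\theta}\Delta_R)$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
\E\Delta_R\ll R^{d-\ga-1/6}.
\end{equation}
Fix $R$, and put
\[
F^\flat:=F_0+\sum_{p\in\cP_H,\ |p|\leq R^{1/18}}(g_p+a_p\varphi_p),\qquad B:=R^{1/6},\qquad\eta:=R^{-2/5}.
\]
Fix a nonnegative $\chi\in C_c^\infty(\R^d\setminus\{0\})$, independent of $R$ and $H$, that equals $1$ on a sufficiently large annulus. We require this annulus to contain every point where \eqref{eq:F}, with any set of terms deleted, takes a value in $[2^{-d},1]$.

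\subsubsection*{Step 1: Removing the narrow cones}
Suppose that $n/R\in\supp\chi$ and $F^*(n)\neq F^\flat(n)$. One possibility is that $n\in\Z p$ for some $|p|\leq R^{1/18}$, which accounts for $O(R^{1+d/18})$ points. Otherwise $n\in C_p\setminus\Z p$ for some $|p|>R^{1/18}$, and then $|p|\ll R^{1/2}$ by \eqref{eq:separation}. Comparison with a cylinder gives
\begin{equation}\label{eq:cylinder}
\#\{n\in\Z^d\cap C_p:n/R\in\supp\chi\}\ll R\,(1+R|p|^{-3})^{d-1}.
\end{equation}
Summing over $p$, we find that the number of exceptional points is
\[
\ll R^{1+d/2}+R^{d-(2d-3)/18}\ll R^{d-\ga-1/6}.
\]
Here we used $(2d-3)/18-\ga\geq2k/3-7/6\geq1/6$. We may thus replace $F^*$ by $F^\flat$.

\subsubsection*{Step 2: Reduction to exponential sums}
Let $\mu:=\sum_n\chi(n/R)\delta_{F^\flat(n/R)}$, and let $\nu$ be the image of $R^d\chi(x)\,dx$ under $F^\flat$. For $I\subset[2^{-d},1]$, the number $\mu(I)$ is the count we need. By \eqref{eq:volume} and \eqref{eq:meanzero}, we have $\nu(I)=R^d\vol\{F_0\in I\}$, and $\nu$ has density $O(R^d)$. Apply Lemma \ref{lem:smoothing} with $L=R^{\ga+1}$. Then \eqref{eq:goal} follows once we prove, uniformly in $\la\in\R$, that
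\begin{equation}\label{eq:expsum}
\E\Big|\sum_{n}\chi(n/R)e(\la F^\flat(n/R))-R^d\int\chi\,e(\la F^\flat)\Big|\ll R^{d-\ga-4/5}.
\end{equation}

Suppose first that $|\la|\leq R^{9/10}$. By \eqref{eq:lacunary} and \eqref{eq:derivatives}, we have $\partial^\alpha F^\flat\ll_\alpha B^{|\alpha|-1}$ on $\supp\chi$ for $|\alpha|\geq1$. Hence $\partial^\alpha(\chi e(\la F^\flat))\ll_\alpha R^{9|\alpha|/10}$. By Poisson summation, the difference in \eqref{eq:expsum} is $O(R^{-J})$.

From now on, let $|\la|>R^{9/10}$. Since $F^\flat(ru)=r^{-d}F^\flat(u)$, integration by parts in the radial variable shows that the integral in \eqref{eq:expsum} is $O(R^{-J})$. It remains to estimate the sum.

\subsubsection*{Step 3: Separating the corrections}
Call $p\in\cP_H$ with $|p|\leq R^{1/18}$ \textbf{active} if $|p|^\ga<|\la|$, and \textbf{inactive} otherwise. Write $\chi e(\la F^\flat)=w\,e(\vartheta)$, where
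\[
w:=\chi\,e\Big(\la\sum_{p\text{ inactive}}a_p\varphi_p\Big),\qquad
\vartheta:=\la\Big(F_0+\sum_{p\in\cP_H,\ |p|\leq R^{1/18}}g_p+\sum_{p\text{ active}}a_p\varphi_p\Big).
\]
By \eqref{eq:lacunary}, the sum of $|\la a_p|$ over the inactive $p$ whose cones contain a given point is $O(1)$. So \eqref{eq:derivatives} gives $\partial^\alpha w\ll_\alpha B^{|\alpha|}$, as required in Lemma \ref{lem:weight}.

Partition $R^{-1}\Z^d\cap\supp\chi$ as follows. Let $\mathcal E_0$ consist of the points that lie in no inner cone of an active vector. Put every other point in $\mathcal E_p$, where $p$ is the longest active vector whose inner cone contains it. This vector is unique by \eqref{eq:lacunary}, and the partition is not random. We claim that, for each part $\mathcal E$ and each $x\in\mathcal E$,
\begin{equation}\label{eq:pairs}
\sum_{x'\in\mathcal E}\big|\E\,e(\vartheta(x)-\vartheta(x'))\big|\ll R^d\eta^{d-1}.
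\end{equation}

\subsubsection*{Step 4: Averaging over the ellipsoid}
On $\mathcal E_0$, all active $\varphi_p$ vanish, so only the term $\la F_0$ of $\vartheta$ depends on $Q$. Condition on all the $X_p$, and regard $Q$ as a symmetric matrix. The gradient of $F_0(x)-F_0(x')$ with respect to $Q$ is
\[
-\frac d2\Big(Q(x)^{-d/2-1}\,xx^{\mathsf T}-Q(x')^{-d/2-1}\,x'x'^{\mathsf T}\Big).
\]
Suppose that the sine of the angle between $x$ and $x'$ is at least $\eta$. Applying this matrix to a unit vector orthogonal to $x'$ in the span of $x,x'$ shows that its norm is $\gg\eta$. All derivatives with respect to $Q$ are bounded. Each integration by parts in $Q$ therefore gains a factor $O(|\la|^{-1}\eta^{-2})=O(R^{-1/10})$, and the expectation is $O(R^{-J})$. There are $O(R^d\eta^{d-1})$ remaining points $x'$. This proves \eqref{eq:pairs} for $\mathcal E_0$.

\subsubsection*{Step 5: Averaging inside a cone}
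On $\mathcal E_p$, the active $\varphi_q$ with $|q|>|p|$ vanish. By \eqref{eq:adapted}, the coefficients $a_q$ with $|q|\leq|p|$ do not depend on $X_p$. Since $\psi=1$ on $[0,1/2]$, the only part of $\vartheta(x)$ that depends on $X_p$ is
\[
\la g_p(x)=\la|p|^{-\ga/2}\langle X_p,\Phi(x)\rangle,\qquad\Phi(x):=|x|^{-d}y_p(x).
\]
As $p$ is active, $|\la||p|^{-\ga/2}>|\la|^{1/2}>R^{9/20}$. Condition on all the variables except $X_p$. The characteristic function of $X_p$ decays rapidly, so the expectation in \eqref{eq:pairs} is $O(R^{-J})$ unless $|\Phi(x)-\Phi(x')|\leq\eta$.

To count such $x'$, divide the range of $|x'|$ into $O(1/\eta)$ intervals of length $\eta$. For each interval, $y_p(x')$ is confined to a ball of radius $O(\eta)$, and hence $x'$ is confined to two balls of radius $O(\eta)$. These contain $O((R\eta)^d)$ points of $R^{-1}\Z^d$. This proves \eqref{eq:pairs} for $\mathcal E_p$.

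\subsubsection*{Step 6: Adding the contributions}
Apply Lemma \ref{lem:weight} and \eqref{eq:pairs} to each part. By Cauchy--Schwarz, the expected absolute value of the sum in \eqref{eq:expsum} is
\[
\ll\big(B^dR^d\eta^{d-1}\big)^{1/2}\Big((\#\mathcal E_0)^{1/2}+\sum_{p\text{ active}}(\#\mathcal E_p)^{1/2}\Big).
\]
We have $\#\mathcal E_0\ll R^d$, and \eqref{eq:cylinder} gives $\#\mathcal E_p\ll R^d|p|^{-3(d-1)}$. The series $\sum_p|p|^{-3(d-1)/2}$ converges because $d>3$. The bound is thus
\[
\ll R^{d+d/12-(d-1)/5}=R^{d-7d/60+1/5}\leq R^{d-\ga-4/5},
\]
since $7d/60-1/5-\ga\geq k-6/5\geq4/5$. This proves \eqref{eq:expsum}, and with it the proposition.
\end{proof}

\subsection{Matching the two spectra}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Let $H$ run over the powers of $2$. By Proposition \ref{prop:count}, Markov's inequality and the Borel--Cantelli lemma, almost surely $M_H\leq H^{1/8}$ for all large $H$. Also, almost surely no $X_p$ is zero. Fix an outcome with these properties, and let $H$ be large. We show that $a_p=a_p^\sharp$ for every $p\in\cP_H$.

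If $|p|\leq H^{3/2}$, then every vector that precedes $p$ in either list has length at most $H^2$. By \eqref{eq:small}, $p'=p$ and $a_p^\sharp=0$.

Suppose that $|p|>H^{3/2}$. Since $\theta>1$, M\"obius inversion along rays gives
\begin{equation}\label{eq:primitive}
\#\{q\in\cP:F^*(q)\geq T^{-d}\}=\frac{\vol(E)}{2\zeta(d)}\,T^d+O(M_HT^\theta)\qquad(T>0).
\end{equation}
The same estimate holds with strict inequality, by taking a limit in $T$, and also with $F_0$ in place of $F^*$. Define $T_1,T_2$ by $F^*(p)=T_1^{-d}$ and $F_0(p')=T_2^{-d}$. As $F^*\asymp F_0$, values in the same position of the two lists are comparable. Hence $T_1\asymp T_2\asymp|p|$.

Every vector of $\cP\setminus\cP_H$ is shorter than $H$, so its value exceeds both $T_1^{-d}$ and $T_2^{-d}$. Let $j$ be the common position of $p$ and $p'$. Then \eqref{eq:primitive} gives
\[
j+\#(\cP\setminus\cP_H)=\frac{\vol(E)}{2\zeta(d)}\,T_i^d+O(M_H|p|^\theta),\qquad i=1,2 .
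\]
Subtracting, we obtain
\[
|a_p^\sharp|\ll|p|^{-d}\,|T_1^d-T_2^d|\ll M_H|p|^{-\ga-1/8}\leq H^{-1/16}|p|^{-\ga}.
\]
For large $H$ this implies $|a_p^\sharp|\leq|p|^{-\ga}$, so again $a_p=a_p^\sharp$.

By \eqref{eq:own}, we now have $F(p)=F_0(p')$ for all $p\in\cP_H$, and $p\mapsto p'$ is a bijection of $\cP_H$. On $\cP\setminus\cP_H$ we have $F=F_0$, by \eqref{eq:small}. Thus $N$ and $\sqrt Q$ take the same values on $\cP$, with multiplicities. By homogeneity they do so on $\Z^d$. Therefore $K_H$ is isospectral to $E$, and $K_H\to E$ in $\K^k$ by \eqref{eq:close}.

It remains to see that $K_H$ is not an ellipsoid. If $N^2$ were a quadratic form, it would equal $Q$, because the two agree at every $e_i$ and $e_i+e_j$ by \eqref{eq:small}. Let $p$ be a shortest vector of $\cP_H$. By \eqref{eq:separation}, each term of \eqref{eq:F} indexed by $q\neq p$ vanishes near $p/|p|$. The series converges in $C^1$, and the restriction of $\varphi_p$ to the sphere has zero gradient at that point. Hence the spherical gradient of $F-F_0$ at $p/|p|$ is $|p|^{3-\ga/2}X_p\neq0$. So $N^2\neq Q$.

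By Fubini's theorem, the conclusion holds for Lebesgue almost every $Q$ at which the chosen density is positive. Countably many choices of density cover the cone of positive definite forms, and the theorem follows.
\end{proof}

\end{document}
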